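\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mq}{\mathsf q}
\newcommand{\Mt}{\mathsf t}
\newcommand{\K}{\mathbb K}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\kket}[1]{\lvert #1\rangle\!\rangle}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Fock}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Zc}{\mathfrak Z}
\newcommand{\GL}{\mathcal L}
\newcommand{\LL}{\mathbf L}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathsf C}
\newcommand{\MM}{\mathsf M}
\newcommand{\VV}{\mathsf V}
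\newcommand{\Ak}{\mathsf A}
\newcommand{\Raise}{\widehat{\mathsf Q}}
\newcommand{\Pser}{\mathcal P}
\newcommand{\Rser}{\mathcal R}
\newcommand{\Miura}{\mathfrak M}
\newcommand{\Xhat}{\widehat X}
\newcommand{\pile}{\pi_{\leq0}}
\newcommand{\pulm}{p^{-*}}
\newcommand{\pushp}{p^+_*}
\newcommand{\Negut}{Negu\c{t}}
\DeclareMathOperator{\eu}{eu}

\title[Higher-rank Lax operators from the Pieri rule]
{Higher-rank Nazarov--Sklyanin Lax operators from the one-box Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mickler introduced a Lax operator for the generalized Macdonald functions of rank \(m\),
factorized it in anti-normal order, and conjugated it to the companion matrix of a
projected q-Miura operator. We give short proofs of both theorems, with the same explicit
factors and the same conjugating map. The factorization follows from self-adjointness and
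one commutation relation with the shift. For the conjugacy, we observe that the q-Miura
operator intertwines two triangular perturbations of the generalized Macdonald operator.
One coefficient of this relation, together with the one-box Pieri rule, diagonalizes the
companion matrix. We use neither the shuffle algebra nor \Negut's factorization of the
\(W\)-currents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Lax operator of Nazarov and Sklyanin \cite{NS} produces the commuting Hamiltonians of
Macdonald theory from a single operator on symmetric functions with an auxiliary variable
\(z^{-1}\). In the form given to it in \cite{M26}, its eigenvalues are the contents of the
addable corners of partitions. Mickler \cite{M} extended the construction to \(m\)-tuples
of partitions. His operator \(\LL\) is defined by a line bundle on a Hecke correspondence,
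so its spectrum is known from the outset, and the problem is to write it in terms of vertex
operators. The two main theorems of \cite{M} do this. The first factorizes \(\LL\) in
anti-normal order. The second conjugates \(\LL\) to a companion matrix \(\MM\) whose entries
are the free-field currents of the deformed \(W\)-algebra.

The proof in \cite{M} passes through the geometric action of that algebra. It identifies the
geometric currents with the free-field currents, imports their triangular factorization
from \Negut{} \cite[Theorem~1.2]{N3}, and matches the factors with sums over chains of
partitions. It also needs a commutator identity in the shuffle algebra.

We diagonalize \(\MM\) directly instead. The q-Miura operator \(\Miura\) satisfies
\[
 H_+(x)\,\Miura(1/x)=\Miura(1/x)\,H_-(x),
\]
where \(H_+(x)\) and \(H_-(x)\) are triangular, in opposite directions, with respect to the
powers of \(z\) (Proposition~\ref{prop:intertwine}). Triangularity extends the generalized
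Macdonald function \(\kket{\bl}\) to an eigenvector \(\Phi\) of \(H_-(x)\), and gives
\(\Miura(1/x)\Phi=\omega\kket{\bl}+O(z)\) for a scalar \(\omega\). When \(x\) is the content
of an addable corner, two diagonal entries of \(H_+(x)\) coincide. The entry joining them is a
nonzero multiple of a Pieri coefficient, and this forces \(\omega=0\). Thus \(\Phi\) gives an
eigenvector of \(\MM\), and these eigenvectors form a basis. The explicit formulas then
follow by linear algebra.

\subsection{Main results}\label{sec:mainresults}

The four theorems below are Theorems~1.6 and 1.8--1.10 of \cite{M}, with the explicit
formulas to which those statements refer written out. The main ones are
Theorems~\ref{thm:factorization} and~\ref{thm:companion}. We fix the rank \(m\geq1\) and omit
it from the notation.

Let \(\Mq,\Mt,v_1,\dots,v_m\) be independent variables. Put \(q_1=\Mt^{-1}\), \(q_2=\Mq\),
\(q_3=\gamma^2=\Mt/\Mq\) and \(\K=\mathbb Q(\Mq,\Mt,v_1,\dots,v_m)(\gamma^{1/2})\), and set
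\[
 \epsilon:=(1-\Mt)(1-\Mq^{-1}),\qquad \kappa:=\frac{\epsilon}{1-q_3},\qquad
 \beta_0:=\frac{(-1)^{m+1}}{v_1\cdots v_m}.
\]
The box \(b=(i,j)_\alpha\), with \(i,j\geq0\) and colour \(1\leq\alpha\leq m\), has content
\(c_b:=v_\alpha^{-1}\Mt^i\Mq^{-j}\). Its diagonal neighbour \(b^+:=b+(1,1)\) has content
\(q_3c_b\). Write \(A(\bl)\) and \(R(\bl)\) for the sets of addable and removable corners of
an \(m\)-tuple of partitions \(\bl\). If \(r\in R(\bl)\), then \(r^+\notin A(\bl)\). We use
the Nekrasov \(Y\)-function in the form
\[
 Y_\bl(x):=\frac{\prod_{a\in A(\bl)}(1-x/c_a)}{\prod_{r\in R(\bl)}(1-x/c_{r^+})},
\]
which is \(\mathcal Y_\bl(1/x)\) in \cite{BCS,M}. In colour \(\alpha\) the numerator has one
more factor than the denominator, and \(\prod c_a/\prod c_{r^+}=v_\alpha^{-1}\). The expansion
at infinity can therefore be written
\[
 -\beta_0Y_\bl(x)=\sum_{k\geq0}(-1)^kE_k(\bl)\,x^{m-k},\qquad E_0=1.
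\]
We put \(E_k=0\) for \(k<0\). The partial fraction expansions
\begin{equation}\label{eq:partial}
 \frac1{Y_\bl(x)}=\sum_{a\in A(\bl)}\frac{r_\bl(a)\,c_a}{c_a-x},\qquad
 Y_\bl(x)=-\beta_0^{-1}p_\bl(x)-\sum_{r\in R(\bl)}r^*_\bl(r)\,\frac{x}{x-c_{r^+}}
\end{equation}
define nonzero scalars \(r_\bl(a)\) and \(r^*_\bl(r)\) and a polynomial \(p_\bl\). Since
\(Y_\bl(0)=1\), this polynomial is
\[
 p_\bl(x)=x^m+\sum_{k=1}^{m-1}(-1)^kE_k(\bl)\,x^{m-k}-\beta_0.
\]

\paragraph{The horizontal module.}
Let \(\Fock=\Lambda^{\otimes m}\) be the polynomial ring in the power sums
\(p_k^{(\alpha)}\) of \(m\) alphabets, with \(\deg p_k^{(\alpha)}=k\). With
\(\mathsf p_{\alpha,k}:=q_3^{(m-\alpha)k}p_k^{(\alpha)}\) and
\(\partial_{\alpha,k}:=\partial/\partial\mathsf p_{\alpha,k}\), define
\begin{equation}\label{eq:eta}
 \eta_\alpha(z):=v_\alpha^{-1}
 \exp\Bigl(\sum_{k\geq1}\frac{1-\Mt^k}{k}z^k\mathsf p_{\alpha,k}\Bigr)
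 \exp\Bigl(\sum_{k\geq1}(\Mq^{-k}-1)z^{-k}
 \Bigl(\partial_{\alpha,k}+(1-q_3^{-k})\sum_{\beta>\alpha}\partial_{\beta,k}\Bigr)\Bigr).
\end{equation}
Colons will denote normal ordering, with the derivatives on the right. The fused currents are
\[
 J^{(k)}(z):=\sum_{\alpha_0<\dots<\alpha_{k-1}}
 {:}\eta_{\alpha_0}(z)\,\eta_{\alpha_1}(q_3z)\cdots\eta_{\alpha_{k-1}}(q_3^{k-1}z){:},
\]
so that \(J^{(0)}=1\) and \(J^{(m+1)}=0\). In the notation of \cite{M},
\(\eta_\alpha(z)=v_\alpha^{-1}\eta^-_\alpha(q_2\gamma^mz)\) and
\(J^{(k)}(z)=(-\gamma)^k\mathcal X^{(k)}(q_2\gamma^mz)\). Write
\(J(z)=J^{(1)}(z)=\sum_{n\in\mathbb Z}J_nz^n\), where \(J_n\) has degree \(n\), and put
\[
 H:=J_0,\qquad P:=(1-\Mt)\sum_\alpha p_1^{(\alpha)}.
\]

\begin{proposition}[{Bourgine--Cassia--Stoyan \cite[Section~3.3]{BCS}}]\label{prop:BCS}
The normalized generalized Macdonald functions \(\kket{\bl}\) form a basis of \(\Fock\), with
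\(\deg\kket{\bl}=|\bl|\) and \(\kket{\varnothing}=1\), and
\[
 H\kket{\bl}=h_\bl\kket{\bl},\quad
 h_\bl:=\sum_\alpha v_\alpha^{-1}-\epsilon\sum_{b\in\bl}c_b,\qquad
 P\kket{\bl}=\sum_{a\in A(\bl)}r_\bl(a)\kket{\bl+a}.
\]
\end{proposition}

These are the eigenvalue equation and the one-box Pieri rule. They express the isomorphism
of \cite{BCS} between the vertical and horizontal modules on the generators \(a_{-1}\) and
\(x_0^+\), after rescaling degree \(N\) by \((q_1\gamma^{1-m/2})^{-N}\). The same rescaled
isomorphism enters the definition of \(\LL\) in \cite{M}. We need no other property of it.
The \(h_\bl\) are distinct, because different boxes have different monomials as contents.

\paragraph{The Hecke correspondence.}
Write \(\mathcal M_n\) for the moduli space of rank-\(m\) framed torsion-free sheaves on
\(\mathbb P^2\) with \(c_2=n\). Let \(\Zc_{n,n+1}\) and \(\Zc_{n,n+2}\) parametrize the flags
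\(F\supset F'\) and \(F\supset F'\supset F''\) in which \(F\in\mathcal M_n\) and each
quotient has length one and sits at the origin. The quotients give a line bundle \(\ell\) on
the first space and line bundles \(\ell_1,\ell_2\), in this order, on the second. The maps
\(p^-\) on \(\Zc_{n,n+1}\) and \(\pi^-\) on \(\Zc_{n,n+2}\) forget the smallest sheaf, while
\(p^+\) and \(\pi^+\) forget the largest. All \(K\)-groups are torus-equivariant, with
scalars extended to \(\K\). We identify \(\bigoplus_nK(\mathcal M_n)\) with \(\Fock\) by
sending the class of the fixed point \(\bl\) to \(\kket{\bl}\).

On the graded space \(W:=\bigoplus_nK(\Zc_{n,n+1})\), the geometric Lax operator and the
shift are
\[
 \GL:=\ell^{-1}\otimes(-),\qquad
 S:=\pi^+_*\bigl(-q_1q_2\,\ell_1\ell_2^{-1}\cdot\pi^{-*}(-)\bigr).
\]
Let \(\mathcal T\) be the tautological bundle on \(\mathcal M_n\), and let
\(\mathbb C^m_{\mathbf v}\) be the framing, of character \(\sum_\alpha v_\alpha\). The formula
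\begin{equation}\label{eq:euler}
 \ip{A}{B}:=(-1)^{mn}\Mq^n\,
 \chi\bigl(A\otimes B\otimes\det(q_3\mathbb C^m_{\mathbf v}\otimes\mathcal T^\vee)\bigr)
\end{equation}
defines a symmetric pairing on \(K(\mathcal M_n)\), and also on \(K(\Zc_{n,n+1})\) when the
determinant is pulled back by \(p^-\). Different degrees are declared orthogonal. The
operator \(\GL\) is self-adjoint, being a tensor product. Put
\(n_\bl:=\ip{\kket{\bl}}{\kket{\bl}}\).

\paragraph{The Fock model.}
Put \(V:=\Fock[z^{-1}]\), with \(\deg z^{-1}=1\), and \(\HH:=V\otimes\K^m\), with basis
vectors \(e_0,\dots,e_{m-1}\) of degree zero. The projections \(\pi_0\) and \(\pile\) keep the
zeroth and the non-positive powers of \(z\). We call \(\pi_0\HH\) the constant sector. The
dilation \(\DD f(z):=f(z/q_3)\) commutes with both projections, and
\(\DD C(z)=C(z/q_3)\DD\) for a series \(C\) of operators. A function of \(\bl\), such as
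\(E_k\), also denotes the corresponding diagonal operator on \(\Fock\).

\begin{theorem}[The Fock model]\label{thm:fock}
The map \(\Omega\colon\HH\to W\), \(z^{-k}f\otimes e_j\mapsto S^k\GL^j\pulm f\), is a graded
isomorphism. It pulls \eqref{eq:euler} back to the nondegenerate pairing
\[
 \ip{z^{-k}\kket{\bl}\otimes e_i}{z^{-l}\kket{\bmu}\otimes e_j}
 =\delta_{kl}\,\delta_{\bl\bmu}\,\Mq^kn_\bl\,G_{ij}(\bl),\qquad
 G_{ij}(\bl):=\sum_{a\in A(\bl)}r_\bl(a)\,c_a^{i+j}.
\]
\end{theorem}

\begin{definition}[The Lax operator \cite{M}]
The Nazarov--Sklyanin Lax operator of rank \(m\) is \(\LL:=\Omega^{-1}\GL\,\Omega\).
\end{definition}

\paragraph{The anti-normal form.}
If an operator \(C\) on \(\Fock\) has degree \(n\) and adjoint \(C^*\), put
\(\vartheta(C):=\Mq^{-n}C^*\). The map \(\vartheta\) reverses products. For \(j\geq0\) define
\[
 P_{n,j}:=\pushp S^{n-1}\GL^j\pulm,\qquad
 \Pser_j(z):=\sum_{n\geq1}P_{n,j}z^n,\qquad
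 \Pser_j^\vartheta(z^{-1}):=\sum_{n\geq1}\vartheta(P_{n,j})z^{-n},
\]
and put \(Q:=1+\Pser_0(z)\) and \(Q^\dagger:=1+\Pser_0^\vartheta(z^{-1})\). The raising factor
is the operator
\[
 \Raise(\xi\otimes e_j):=\xi\otimes e_j+\pile\Pser_j(z)\xi\otimes e_0
\]
on \(\HH\). Let \(\CC\) act on each \(z^{-k}\kket{\bl}\otimes\K^m\) as multiplication by \(x\)
on \(\K[x]/(p_\bl)\), with \(e_j\) corresponding to \(x^j\). For a series \(C(z)\), put
\(\Delta C(z):=C(z)-C(q_3z)\).

\begin{theorem}[The anti-normal form]\label{thm:factorization}
\leavevmode
\begin{enumerate}
\item[(i)] The operators \(\CC\) and \(\DD\) are self-adjoint and commute, and
\[
 \boxed{\;\LL=\Raise^\dagger\,\CC\,\DD\,\Raise.\;}
\]
\item[(ii)] The adjoint \(\Raise^\dagger\) is multiplication by the matrix with entries
\(\Raise^\dagger_{ij}=\delta_{ij}\) for \(j\geq1\), \(\Raise^\dagger_{00}=Q^\dagger\), and
\[
 \Raise^\dagger_{i0}=\beta_0^{-1}\sum_{j=1}^{m-i}(-1)^{m-i-j}E_{m-i-j}\,
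 \Pser_j^\vartheta(z^{-1})\qquad(1\leq i<m).
\]
\item[(iii)] The first raising and lowering series are
\begin{align*}
 Q&=\exp\Bigl(\sum_{k\geq1}\frac{1-\Mt^k}{k}z^k\sum_\alpha p_k^{(\alpha)}\Bigr),
 &\Pser_1&=\sum_{n\geq1}J_nz^n,\\
 Q^\dagger&=\exp\Bigl(\sum_{k\geq1}(\Mq^{-k}-1)z^{-k}
   \sum_\alpha q_3^{(\alpha-1)k}\frac{\partial}{\partial p_k^{(\alpha)}}\Bigr),
 &\Pser_1^\vartheta&=\sum_{n\geq1}q_3^{(m-1)n}J_{-n}z^{-n}.
\end{align*}
The others are determined by the recursion
\[
 \Delta\Pser_{j+1}=-\kappa^{-1}[H,\Pser_j]-(\Delta\Pser_1)\,\Pser_j\qquad(j\geq0)
\]
and by its image under \(\vartheta\).
\end{enumerate}
\end{theorem}

The formulas for \(Q^\dagger\) and \(\Pser_1^\vartheta\) are those that \cite{M} obtains from
the horizontal anti-involution of \cite{BCS}. When \(m=1\) and \(v_1=1\) we have \(\CC=1\),
and the theorem identifies \(\LL\) with the operator \(Q^\dagger\DD\pile Q\) of \cite{M26}.

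\paragraph{The q-Miura form.}
The q-Miura operator is the map
\[
 \Miura(y):=\sum_{k=0}^m(-y)^k\DD^kJ^{(k)}(z)=1-\sum_{k=1}^my^kX_k
 \colon V\longrightarrow\Fock((z)),
\]
where \(X_k:=(-1)^{k+1}\DD^kJ^{(k)}(z)\). With \(\Xhat_k:=\pile X_k\), the companion matrix of
\(\pile\Miura(y)\) is
\[
 \MM(\xi_1,\dots,\xi_m):=\Bigl(\sum_{k=1}^m\Xhat_k\xi_k,\ \xi_1,\dots,\xi_{m-1}\Bigr)
 \qquad\text{on }V^m.
\]
For \(1\leq k<m\) put
\[
 \Rser_k(z):=(-1)^{k+1}E_k+\sum_{j=1}^k(-1)^{k-j}E_{k-j}\,
 \Pser_j^\vartheta\bigl((q_3^{m-1-k}z)^{-1}\bigr).
\]

\begin{theorem}[The q-Miura form]\label{thm:companion}
The formula
\begin{equation}\label{eq:V}
 \VV(\xi_1,\dots,\xi_m)=\beta_0Q^\dagger\DD^{m-1}\xi_m\otimes e_0
 +\sum_{i=1}^{m-1}\Bigl(\DD^{i-1}\xi_i
 -\sum_{l=i+1}^{m-1}\Rser_{l-i}(z/q_3^{i-1})\,\DD^{l-1}\xi_l\Bigr)\otimes e_i
\end{equation}
gives a graded isomorphism \(V^m\to\HH\), which is triangular when the target is ordered as
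\(e_1,\dots,e_{m-1},e_0\). It satisfies
\[
 \boxed{\;\LL\,\VV=\VV\,\MM.\;}
\]
If \(m=1\) and \(v_1=1\), then \(\VV=Q^\dagger\) and
\(\MM=\DD\pile QQ^\dagger=\DD\pile\eta_1(z)\).
\end{theorem}

The remaining theorem depends only on the Fock model, and we include it for completeness.

\begin{theorem}[The transfer determinant]\label{thm:transfer}
The operator \(\pi_0(1-u^{-1}\LL)^{-1}\) preserves \(\kket{\bl}\otimes\K^m\). Its matrix
\(\mathsf T_\bl(u)\) on this subspace has \(00\) entry \(1-Y_\bl(u)^{-1}\), and
\[
 \boxed{\;\det\bigl(I_m-\mathsf T_\bl(u)\bigr)=Y_\bl(u)^{-1}.\;}
\]
\end{theorem}

\subsection{Relation to the literature}

The theorems and their explicit formulas are due to Mickler \cite{M}, and we know of no other
proof of Theorems~\ref{thm:factorization} and~\ref{thm:companion} for \(m\geq2\). The sequel
\cite{MR} studies a different conjugate of \(\LL\), built from \(R\)-matrices. No result of
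these two papers is assumed here. Apart from equivariant localization, we quote only
Proposition~\ref{prop:BCS} and the basic geometry of the flag spaces
(Proposition~\ref{prop:negut}). Both are also inputs of \cite{M}.

Some elementary steps follow \cite{M}. These are the residue calculations of
Section~\ref{sec:hecke}, the use of the iterated commutation relation \eqref{eq:iterated},
the calculation of \(\Raise^\dagger\), and the derivation of the recursion for \(\Pser_j\).
The shift \(\sigma\) of Section~\ref{sec:shift} also appears there, as a consequence of the
conjugacy. What is new is the direct diagonalization of \(\MM\), the deduction of the
factorization from self-adjointness, and the recovery of \(Q\), \(Q^\dagger\) and \(\Pser_1\)
from the conjugacy.

Lemma~\ref{lem:wick} is the constant term of the first quadratic relation of the deformed
\(W\)-algebra of Awata--Kubo--Odake--Shiraishi \cite[Section~2.2]{AKOS} and Feigin--Frenkel
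\cite{FF}, and we include the standard proof. The idea that a Miura operator is an intertwiner
is due to Gaiotto--Rap\v{c}\'ak \cite{GR} and, in the q-deformed setting, to Haouzi--Jeong
\cite{HJ}. Proposition~\ref{prop:intertwine} is a relation of this kind. We use constant terms
to separate eigenvectors and to expand a resolvent, as in the rank-one spectral theory of
\cite{MM} and \cite[Propositions~3.11 and~3.12]{M26}. Locating the zeros of a resolvent by
commuting the Lax operator with the shift is modelled on the treatment of the Benjamin--Ono
Lax operator by G\'erard and Kappeler \cite{GK}.

\paragraph{Organization.}
Section~\ref{sec:hecke} computes \(\GL\), \(S\) and the pairing at the fixed points and
establishes the Fock model. Section~\ref{sec:horizontal}, the core of the argument, finds the
same matrices on the free-field side. Section~\ref{sec:forms} deduces the two forms of the Lax
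operator. Section~\ref{sec:spectral} contains the transfer determinant and an example.

\section{The Hecke correspondence}\label{sec:hecke}

\subsection{Fixed points}

We write \(\vee\) for the inversion of all weights of a character, and put
\begin{equation}\label{eq:Wchar}
 \Wc_\bl:=\sum_{a\in A(\bl)}c_a^{-1}-\sum_{r\in R(\bl)}c_{r^+}^{-1}
 =\sum_\alpha v_\alpha-(1-q_1)(1-q_2)\sum_{b\in\bl}c_b^{-1}.
\end{equation}

\begin{proposition}[{\Negut{} \cite{N1,N2}}]\label{prop:negut}
\leavevmode
\begin{enumerate}
\item[(i)] The spaces \(\mathcal M_n\), \(\Zc_{n,n+1}\) and \(\Zc_{n,n+2}\) are smooth. Their
fixed points are the \(m\)-tuples \(\bl\) of size \(n\), the chains \(\bl\subset\bl+a\), and
the chains \(\bl\subset\bl+a\subset\bl+a+b\). The quotient line belonging to an added box
\(a\) has weight \(c_a^{-1}\), and \(\mathcal T|_\bl=\sum_{b\in\bl}c_b^{-1}\).
\item[(ii)] The tangent characters of \(\mathcal M_n\) and \(\Zc_{n,n+1}\) are
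\[
 T_\bl=\frac{\Wc_\varnothing\Wc_\varnothing^\vee-\Wc_\bl\Wc_\bl^\vee}{(1-q_1)(1-q_2)},\qquad
 T_{\bl,a}=T_\bl+c_a^{-1}\Wc_\bl^\vee-1.
\]
\item[(iii)]
\(\pulm\pushp=\pi^+_*\bigl((1-q_1q_2\,\ell_1\ell_2^{-1})\cdot\pi^{-*}(-)\bigr)\).
\end{enumerate}
\end{proposition}

For the fixed points and tangent spaces see \cite[Sections~2, 3.1 and~5]{N1}. The second
formula in (ii) reflects the fact that \(p^-\) is the projectivization of the universal complex
at the origin. The smoothness of two-step flags and the excess intersection formula (iii) are
the framed equivariant case of \cite[Sections~2 and~3]{N2}.

For a character \(T=\sum_wn_ww\) without trivial weight, put
\(\eu(T):=\prod_w(1-w^{-1})^{n_w}\). By localization, the classes \([s]\) of the fixed points
form a basis of each \(K\)-group, and
\begin{equation}\label{eq:localization}
 f_*[s]=[f(s)],\qquad f^*[s']=\sum_{f(s)=s'}\eu(T_{s'}-T_s)\,[s],\qquad
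 \chi([s]\otimes[s'])=\delta_{ss'}\eu(T_s).
\end{equation}
Write \([\bl,a]\) for the fixed-point basis of \(W\). Then \(\GL[\bl,a]=c_a[\bl,a]\) and
\(\pushp[\bl,a]=\kket{\bl+a}\).

\begin{lemma}\label{lem:fixed}
For every \(\bl\) and every \(r\in R(\bl)\),
\begin{equation}\label{eq:fixed}
 \pulm\kket{\bl}=\sum_{a\in A(\bl)}r_\bl(a)\,[\bl,a],\qquad
 S[\bl-r,r]=\sum_{a\in A(\bl)}\frac{r_\bl(a)\,c_a}{c_a-c_{r^+}}\,[\bl,a].
\end{equation}
Both fixed-point bases are orthogonal, \(n_\varnothing=1\), and
\begin{equation}\label{eq:norms}
 \ip{[\bl,a]}{[\bl,a]}=\frac{n_\bl}{r_\bl(a)}=-\frac{n_{\bl+a}}{\Mq\,r^*_{\bl+a}(a)}.
\end{equation}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:negut}(ii) and \eqref{eq:Wchar} give
\(T_{\bl+a}-T_{\bl,a}=c_{a^+}\Wc_{\bl+a}+1\). By the definition of \(Y_\bl\),
\[
 \eu(x^{-1}\Wc_\bl^\vee)=Y_\bl(x),\qquad \eu(x\Wc_{\bl+a})=-\beta_0x^{-m}Y_{\bl+a}(x).
\]
Divide the first identity by \(1-x/c_a\) and set \(x=c_a\). Multiply the second by
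\(1-c_{a^+}/x\) and set \(x=c_{a^+}\). By \eqref{eq:partial}, the results are
\[
 \eu(T_{\bl,a}-T_\bl)=r_\bl(a)^{-1},\qquad
 \eu(T_{\bl+a}-T_{\bl,a})=\beta_0c_{a^+}^{-m}\,r^*_{\bl+a}(a).
\]
Adding the box \(a\) multiplies the twist in \eqref{eq:euler}, including its scalar, by
\(-\Mq\beta_0^{-1}c_{a^+}^m\). Now \eqref{eq:localization} gives the formula for \(\pulm\)
and \eqref{eq:norms}.

The only two-step flag that contributes \([\bl,a]\) to the image of \([\bl-r,r]\) is
\(\bl-r\subset\bl\subset\bl+a\). At this flag \(q_1q_2\ell_1\ell_2^{-1}\) has weight
\(w=c_a/c_{r^+}\). By Proposition~\ref{prop:negut}(iii), the matrix coefficient of \(S\) is
\(-w/(1-w)\) times that of \(\pulm\pushp\), which is \(r_\bl(a)\).
\end{proof}

The recursion for \(n_\bl\) in \eqref{eq:norms} is also satisfied by
\((\Mq\gamma^m)^{|\bl|}\) times the contravariant norm of the vertical module of \cite{BCS}.
So \(n_\bl\) has the same meaning here as in \cite{M}.

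From \eqref{eq:fixed} we read off \(\GL S-q_3S\GL=\GL\pulm\pushp\). Induction on \(k\) gives
\begin{equation}\label{eq:iterated}
 \GL\,S^k\GL^j\pulm=q_3^kS^k\GL^{j+1}\pulm+\sum_{d=1}^kq_3^{k-d}S^{k-d}\GL\,\pulm P_{d,j}.
\end{equation}

\subsection{The polynomial decomposition}\label{sec:fibre}

Let \(W_\bl\) be the span of the \([\bl,a]\) with \(a\in A(\bl)\). A rational function \(f(x)\)
regular at the \(c_a\) represents the vector \(\sum_ar_\bl(a)f(c_a)[\bl,a]\) of \(W_\bl\).
In this model \(\GL\) is multiplication by \(x\). By Lemma~\ref{lem:fixed}, \(x^j\) represents
\(\GL^j\pulm\kket{\bl}\), the function \(s_r(x):=x/(x-c_{r^+})\) represents \(S[\bl-r,r]\), and
\[
 \ip{f}{g}=n_\bl\int fg,\qquad\text{where}\quad\int f:=\sum_{a\in A(\bl)}r_\bl(a)f(c_a).
\]
Since \(Y_\bl\) represents zero, \eqref{eq:partial} shows that \(p_\bl\) represents a linear
combination of the \(s_r\).

\begin{lemma}\label{lem:moments}
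For \(0\leq j<m\) and \(r,r'\in R(\bl)\),
\[
 \int x^j=\delta_{j0},\qquad\int x^m=\beta_0,\qquad\int x^js_r=0,\qquad
 \int s_rs_{r'}=-\frac{\delta_{rr'}}{r^*_\bl(r)}.
\]
The matrix \(G=(G_{ij})_{0\leq i,j<m}\) is invertible. Row \(0\) and column \(0\) of \(G\) and
of \(G^{-1}\) are those of the identity, and
\((G^{-1})_{ij}=\beta_0^{-1}(-1)^{m-i-j}E_{m-i-j}\) for \(i,j\geq1\).
\end{lemma}

\begin{proof}
The form \(f\,dx/(xY_\bl)\) has residue \(-r_\bl(a)f(c_a)\) at \(c_a\), so \(\int f\) is the
sum of its other residues on \(\mathbb P^1\). The function \(1/Y_\bl\) equals \(1\) at \(0\),
is asymptotic to \(-\beta_0x^{-m}\) at infinity, and is asymptotic to
\(-1/(r^*_\bl(r)s_r)\) at \(c_{r^+}\). For the listed integrands, the only nonzero residues
of this kind are \(1\) at \(0\) for \(f=1\), \(\beta_0\) at infinity for \(f=x^m\), and
\(-1/r^*_\bl(r)\) at \(c_{r^+}\) for \(f=s_r^2\).

For \(1\leq j<m\), let \(g_j:=\sum_{i\geq1}(-1)^{m-i-j}E_{m-i-j}\,x^i\) be the part of
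\(x^{-j}p_\bl\) of positive degree. It remains to show that
\(\int x^ig_j=\beta_0\delta_{ij}\) for \(1\leq i<m\). If \(i\leq j\), then \(x^ig_j\) is monic
of degree \(m-j+i\leq m\) and has no constant term. If \(i>j\), it differs from
\(x^{i-j}p_\bl\) by a combination of \(x^{i-j},\dots,x^i\), and \(p_\bl\) may be replaced by a
combination of the \(s_r\). In both cases the claim follows from the integrals above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
By Lemma~\ref{lem:moments}, the vectors \(1,x,\dots,x^{m-1}\) and \(s_r\), \(r\in R(\bl)\),
have an invertible Gram matrix. Their number is \(|A(\bl)|\), so they form a basis of
\(W_\bl\). Hence \(\Omega\) embeds the constant sector as the orthogonal complement of \(SW\).
The last integral in the lemma and \eqref{eq:norms} give \(\ip{Sw}{Sw'}=\Mq\ip{w}{w'}\) on the
fixed-point basis. In particular \(S\) is injective. Induction on the degree shows that \(W\)
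is the orthogonal direct sum of the spaces \(S^k\Omega(\pi_0\HH)\), with the stated pairing.
\end{proof}

\section{The horizontal realization}\label{sec:horizontal}

We construct an eigenbasis of \(\MM\) and show that it obeys the fixed-point formulas
\eqref{eq:fixed}. The Pieri rule enters in the following form. Since
\(q_3^{\alpha-m}+(1-q_3^{-1})\sum_{\beta>\alpha}q_3^{\beta-m}=1\), the second exponential in
\eqref{eq:eta} translates \(P\) by \(-\epsilon z^{-1}\), for every colour. Therefore
\begin{equation}\label{eq:pieri}
 [P,J_n]=\epsilon J_{n+1},\qquad
 J_1\kket{\bl}=\sum_{a\in A(\bl)}r_\bl(a)\,c_a\kket{\bl+a},
\end{equation}
where the second formula is the case \(n=0\) of the first, evaluated by
Proposition~\ref{prop:BCS}.

\subsection{The intertwining relation}

Let \(B_+(z)\) and \(B_-(z)\) be the parts of \(\kappa\bigl(J(z)-J(z/q_3)\bigr)\) with positive
and negative powers of \(z\). For \(x\in\K^\times\) put
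\[
 H_\pm(x):=H+\kappa x\,(1-\DD^{-1})\mp B_\pm(z).
\]
The operator \(H_-(x)\) acts on \(V\), and \(H_+(x)\) acts on \(\Fock((z))\). Both preserve
the total degree, as does \(\Miura(y)\).

\begin{lemma}[{see \cite{AKOS,FF}}]\label{lem:wick}
For \(0\leq k\leq m\),
\[
 J^{(k)}(z)\bigl(H+B_-(z)\bigr)-\bigl(H-B_+(q_3^kz)\bigr)J^{(k)}(z)
 =\kappa\bigl(J^{(k+1)}(z)-J^{(k+1)}(z/q_3)\bigr).
\]
\end{lemma}

\begin{proof}
Consider the power series
\[
 \phi(u):=\exp\sum_{n\geq1}\frac{(1-\Mt^n)(1-\Mq^{-n})}{n}u^n
 =\frac{(1-\Mt u)(1-u/\Mq)}{(1-u)(1-q_3u)}=1+\kappa\sum_{n\geq1}(1-q_3^n)u^n.
\]
The last expression shows that the left side of the lemma is the constant term in \(w\) of
\begin{equation}\label{eq:wick}
 \phi(w/z)\,J^{(k)}(z)J(w)-\phi(q_3^{k-1}z/w)\,J(w)J^{(k)}(z).
\end{equation}
By \eqref{eq:eta}, \(\eta_\alpha(z)\eta_\beta(w)\) is its normal-ordered form multiplied by
\(\phi(q_3^{-1}w/z)/\phi(w/z)\) if \(\alpha<\beta\), by \(1/\phi(w/z)\) if \(\alpha=\beta\),
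and by \(1\) if \(\alpha>\beta\).

Take the summand \(\eta_I(z)\) of \(J^{(k)}(z)\) with set of colours \(I\), and the summand
\(\eta_\beta(w)\) of \(J(w)\). Let \(j\) be the number of elements of \(I\) smaller than
\(\beta\). The scalar factors telescope. If \(\beta\in I\), both products in \eqref{eq:wick}
contribute \({:}\eta_I(z)\eta_\beta(w){:}\), and they cancel. If \(\beta\notin I\), the
contribution is \({:}\eta_I(z)\eta_\beta(w){:}\) multiplied by
\[
 \phi(q_3^{-j}w/z)-\phi(q_3^{j-1}z/w)
 =\kappa\bigl(\delta(q_3^{-j}w/z)-\delta(q_3^{1-j}w/z)\bigr),\qquad
 \delta(u):=\sum_{n\in\mathbb Z}u^n.
\]
Write \(I\cup\{\beta\}=\{\alpha_0<\dots<\alpha_k\}\), so that \(\beta=\alpha_j\). The constant
term of this contribution is \(\kappa(N_{j+1}-N_j)\), where
\[
 N_j:={:}\prod_{i<j}\eta_{\alpha_i}(q_3^iz)\prod_{i\geq j}\eta_{\alpha_i}(q_3^{i-1}z){:}.
\]
For a fixed set \(\{\alpha_0,\dots,\alpha_k\}\), the sum over \(0\leq j\leq k\) is
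\(\kappa(N_{k+1}-N_0)\). Here \(N_{k+1}\) and \(N_0\) are the corresponding summands of
\(J^{(k+1)}(z)\) and \(J^{(k+1)}(z/q_3)\).
\end{proof}

\begin{proposition}\label{prop:intertwine}
On \(V\) we have \(H_+(x)\,\Miura(1/x)=\Miura(1/x)\,H_-(x)\).
\end{proposition}

\begin{proof}
Multiply Lemma~\ref{lem:wick} on the left by \((-x)^{-k}\DD^k\) and sum over \(k\). With
\(\Miura=\Miura(1/x)\), the rule \(\DD C(z)=C(z/q_3)\DD\) turns the result into
\[
 \Miura\,(H+B_-)-(H-B_+)\,\Miura=\kappa x\,(\Miura\,\DD^{-1}-\DD^{-1}\Miura).\qedhere
\]
\end{proof}

\subsection{Eigenvectors}

The series \(B_+\) raises the power of \(z\), and \(B_-\) lowers it. Thus \(H_+(x)\) and
\(H_-(x)\) are triangular, and their common diagonal entry at \(z^n\kket{\bmu}\) is
\[
 h_\bmu+\kappa x\,(1-q_3^n).
\]
Call \(x\in\K^\times\) \emph{regular} for \(\bl\) if this entry differs from \(h_\bl\) for all
\(z^n\kket{\bmu}\) of total degree \(|\bl|\) with \(n<0\). Only finitely many \(x\) fail to be
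regular.

\begin{lemma}\label{lem:regular}
If \(a\in A(\bl)\), then \(c_a\) is regular for \(\bl\).
\end{lemma}

\begin{proof}
Otherwise
\[
 \sum_{b\in\bl}c_b=\sum_{b\in\bmu}c_b+c_a\,(q_3^{-1}+\dots+q_3^{-d})
\]
for some \(\bmu\) and \(d\geq1\). Comparing monomials, we find that \(\bl\) is the disjoint
union of \(\bmu\) and the boxes \(a-(1,1),\dots,a-(d,d)\). The box \(a-(1,0)\) belongs to
\(\bl\), since \(a\) is addable, and so it belongs to \(\bmu\). Then its left neighbour
\(a-(1,1)\) belongs to \(\bmu\) as well, a contradiction.
\end{proof}

Let \(x\) be regular for \(\bl\). The operator \(H_-(x)-h_\bl\) is invertible on the part of
\(z^{-1}V\) of degree \(|\bl|\), and it sends \(\kket{\bl}\) into that space. Hence there is a
unique \(\Phi_\bl(x)\in V\) of degree \(|\bl|\) such that
\[
 H_-(x)\,\Phi_\bl(x)=h_\bl\,\Phi_\bl(x),\qquad\pi_0\Phi_\bl(x)=\kket{\bl}.
\]

\begin{proposition}\label{prop:resonance}
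If \(x\) is regular for \(\bl\), there are \(\omega\in\K\) and \(f\in\Fock\) with
\[
 \Miura(1/x)\,\Phi_\bl(x)=\omega\kket{\bl}+zf+O(z^2).
\]
If \(x=c_a\) with \(a\in A(\bl)\), then \(\omega=0\) and \(f\in\K\kket{\bl+a}\).
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:intertwine}, the left side is annihilated by \(H_+(x)-h_\bl\). Its
lowest term in \(z\) is therefore annihilated by the diagonal part of this operator.
Regularity excludes negative powers of \(z\), and the constant term lies in
\(\ker(H-h_\bl)=\K\kket{\bl}\). The coefficient of \(z\) in the same equation is
\[
 (H-h_\bl+\epsilon x)\,f=-\epsilon q_3^{-1}\,\omega\,J_1\kket{\bl}.
\]
For \(x=c_a\), the left side is \((H-h_{\bl+a})f\), which has no component along
\(\kket{\bl+a}\). By \eqref{eq:pieri}, that component of \(J_1\kket{\bl}\) is nonzero. So
\(\omega=0\), and then \(f\in\ker(H-h_{\bl+a})\).
\end{proof}

For \(\xi\in V\), let \(\xi^{[l]}\in V^m\) have \(l\)-th coordinate \(\xi\) and all other
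coordinates zero. Put
\[
 \psi_\bl(x):=\beta_0^{-1}\sum_{l=1}^mx^{m-l}\,\Phi_\bl(x)^{[l]},\qquad
 \psi_{\bl,a}:=\psi_\bl(c_a),\qquad
 \nu(\xi_1,\dots,\xi_m):=\beta_0\,\pi_0\xi_m.
\]
With \(\omega\) as in Proposition~\ref{prop:resonance}, the definition of \(\MM\) gives
\begin{equation}\label{eq:psi}
 (x-\MM)\,\psi_\bl(x)=\beta_0^{-1}x^m\omega\,\kket{\bl}^{[1]},\qquad
 \nu\,\psi_\bl(x)=\kket{\bl}.
\end{equation}

\begin{proposition}\label{prop:basis}
The vectors \(\psi_{\bl,a}\) form a basis of \(V^m\), and
\(\MM\psi_{\bl,a}=c_a\psi_{\bl,a}\).
\end{proposition}

\begin{proof}
The eigenvalue equation is \eqref{eq:psi} with \(\omega=0\). The vectors with a given
eigenvalue belong to distinct \(\bl\), so their images under \(\nu\) are independent. Hence
all the \(\psi_{\bl,a}\) are independent. They span, because \(V^m\) and \(W\) have the same
graded dimension by Theorem~\ref{thm:fock}.
\end{proof}

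This already proves that \(\MM\) and \(\LL\) are conjugate. To obtain the formula
\eqref{eq:V}, we also need to match the shifts.

\subsection{The shift}\label{sec:shift}

For \(\xi=(\xi_1,\dots,\xi_m)\in V^m\), define
\[
 \sigma\xi:=z^{-1}(\xi_1,\,q_3^{-1}\xi_2,\,\dots,\,q_3^{1-m}\xi_m),\qquad
 \tau\xi:=q_3\,[z^1]\sum_{k=1}^mX_k\xi_k\in\Fock,
\]
where \([z^1]\) extracts the coefficient of \(z\). We have \(X_kz^{-1}=q_3^kz^{-1}X_k\) and
\(\pile z^{-1}-z^{-1}\pile=[z^1]\). Together with \(X_1=\DD J(z)\), these identities give
\begin{equation}\label{eq:sigma}
 (\MM\sigma-q_3\sigma\MM)\,\xi=(\tau\xi)^{[1]},\qquad
 \tau\sigma^{n-1}f^{[1]}=J_nf\quad(f\in\Fock,\ n\geq1).
\end{equation}

\begin{proposition}\label{prop:Theta}
The graded isomorphism \(\Theta\colon V^m\to W\), \(\psi_{\bl,a}\mapsto[\bl,a]\), satisfies
\[
 \GL\,\Theta=\Theta\,\MM,\qquad S\,\Theta=\Theta\,\sigma,\qquad\pushp\Theta=\tau,\qquad
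 \Theta f^{[1]}=\GL\pulm f\quad(f\in\Fock).
\]
\end{proposition}

\begin{proof}
The first identity is Proposition~\ref{prop:basis}. By the last assertion of
Proposition~\ref{prop:resonance}, there are scalars \(t_{\bl,a}\) with
\(\tau\psi_{\bl,a}=t_{\bl,a}\kket{\bl+a}\).

Fix \(\bl\) and expand \(\kket{\bl}^{[1]}=\sum_{\bmu,b}g_{\bmu,b}\,\psi_{\bmu,b}\). Then
\[
 \nu\,(\MM-x)^{-1}\kket{\bl}^{[1]}=\sum_{\bmu,b}\frac{g_{\bmu,b}}{c_b-x}\,\kket{\bmu}.
\]
If \(x\) is regular and is not an eigenvalue of \(\MM\) in degree \(|\bl|\), then
\(\omega\neq0\) in \eqref{eq:psi}, so this vector is a multiple of \(\kket{\bl}\). This holds
for infinitely many \(x\). Hence \(g_{\bmu,b}=0\) for \(\bmu\neq\bl\), and we may write
\begin{equation}\label{eq:expand}
 \kket{\bl}^{[1]}=\sum_{a\in A(\bl)}g_a\,\psi_{\bl,a},\qquad
 g(x):=\sum_{a\in A(\bl)}\frac{g_a}{c_a-x}.
\end{equation}
The last coordinate of \(\MM^n\kket{\bl}^{[1]}\) is zero for \(n<m-1\), and is \(\kket{\bl}\)
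for \(n=m-1\). Thus \(g(x)=-\beta_0x^{-m}+O(x^{-m-1})\) at infinity.

Next we find the zeros of \(g\). Let \(r\in R(\bl)\) and put \(t=t_{\bl-r,r}\). By
\eqref{eq:sigma}, \((\MM-c_{r^+})\,\sigma\psi_{\bl-r,r}=t\,\kket{\bl}^{[1]}\). Therefore
\begin{equation}\label{eq:sigmapsi}
 \sigma\psi_{\bl-r,r}=t\sum_{a\in A(\bl)}\frac{g_a}{c_a-c_{r^+}}\,\psi_{\bl,a}
 +\sum_{\bmu\,:\,r^+\in A(\bmu)}d_\bmu\,\psi_{\bmu,r^+}
\end{equation}
for some scalars \(d_\bmu\), and \(\bmu=\bl\) does not occur in the second sum. Since
\(\nu\sigma=0\), applying \(\nu\) gives \(d_\bmu=0\) and \(t\,g(c_{r^+})=0\). The map
\(\sigma\) is injective, so \(t\neq0\) and \(g(c_{r^+})=0\).

The rational function \(gY_\bl\) now has no poles and tends to \(1\) at infinity. So
\(g=1/Y_\bl\), and \(g_a=r_\bl(a)c_a\) by \eqref{eq:partial}. Apply \(\tau\) to the expansion
in \eqref{eq:expand}. The left side becomes \(J_1\kket{\bl}\), and \eqref{eq:pieri} shows that
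\(t_{\bl,a}=1\). Since \(\bl\) was arbitrary, \(\pushp\Theta=\tau\). With these values of
\(g_a\), \(t\) and \(d_\bmu\), comparing \eqref{eq:expand} and \eqref{eq:sigmapsi} with
\eqref{eq:fixed} gives the other two identities.
\end{proof}

Substituting \(g=1/Y_\bl\) in \eqref{eq:psi} gives \(\omega=-\beta_0x^{-m}Y_\bl(x)\). This is
the diagonal factor in \Negut's factorization \cite[Theorem~1.2]{N3}, which here appears as an
output of the argument.

\section{Explicit forms of the Lax operator}\label{sec:forms}

The factorization comes first, since its proof uses only Section~\ref{sec:hecke}. It then
determines the entries of \(\Omega^{-1}\Theta\). The series \(\Pser_j\) are computed last,
and until then only their definition is used.

\subsection{The anti-normal form}

\begin{proof}[Proof of Theorem~\ref{thm:factorization}(ii) and (i)]
(ii) Let \(f,g\in\Fock\). Theorem~\ref{thm:fock} and \(G_{0i}=\delta_{0i}\) give
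\[
 \ip{(\Raise-1)(z^{-k}f\otimes e_j)}{z^{-l}g\otimes e_i}
 =\delta_{i0}\,\Mq^l\ip{P_{k-l,j}f}{g}
 =\delta_{i0}\,\Mq^k\ip{f}{\vartheta(P_{k-l,j})g}
\]
for \(k>l\), and the left side vanishes for \(k\leq l\). So \(\Raise^\dagger-1\) is
multiplication by the matrix whose column \(0\) has the entries
\(\sum_j(G^{-1})_{ij}\Pser_j^\vartheta(z^{-1})\) and whose other columns vanish.
Lemma~\ref{lem:moments} supplies \(G^{-1}\).

(i) Let \(\Ak\) be the operator on \(\HH\) that commutes with \(z^{-1}\) and agrees with
\(\LL\) on the constant sector. Equation~\eqref{eq:iterated} says precisely that
\begin{equation}\label{eq:LADQ}
 \LL=\Ak\,\DD\,\Raise.
\end{equation}
Under \(\Omega\), the map \(\pi_0\) is the orthogonal projection with kernel \(SW\). On
\(W_\bl\) it fixes \(1,\dots,x^{m-1}\) and kills \(p_\bl\). Hence
\(\pi_0\LL\pi_0=\CC\pi_0\), and \(\CC\) is self-adjoint on the constant sector. The sectors
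\(z^{-k}\pi_0\HH\) are orthogonal and carry proportional pairings, so \(\CC\) and \(\DD\) are
self-adjoint on \(\HH\). They commute because \(\DD\) is scalar on each sector.

We also have \(\pi_0\Ak=\pi_0\CC\), so \eqref{eq:LADQ} gives \(\pi_0\LL=\pi_0\CC\Raise\).
Taking adjoints, we obtain
\[
 \LL\,\pi_0=\Raise^\dagger\CC\,\pi_0.
\]
Thus \(\Raise^\dagger\CC\) agrees with \(\LL\) on the constant sector. It commutes with
\(z^{-1}\) by (ii), and so it equals \(\Ak\).
\end{proof}

Multiplying out \(\Ak=\Raise^\dagger\CC\), we find
\begin{equation}\label{eq:A}
 \Ak_{ij}=\delta_{i,j+1}\quad(j<m-1),\qquad
 \Ak_{0,m-1}=\beta_0Q^\dagger,\qquad
 \Ak_{i,m-1}=\Rser_{m-i}(z/q_3^{i-1})\quad(i\geq1).
\end{equation}
The operator \(\Ak\) is invertible by \eqref{eq:LADQ}, since \(\LL\) is invertible and all
these operators preserve the finite-dimensional graded pieces.

\subsection{The q-Miura form}

\begin{proof}[Proof of Theorem~\ref{thm:companion}]
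Put \(\VV:=\Omega^{-1}\Theta\). This is a graded isomorphism with \(\LL\VV=\VV\MM\), and we
have to show that it is given by \eqref{eq:V}. Write
\(\VV\xi^{[l]}=\sum_i\VV_{i,l}\,\xi\otimes e_i\).

Since \((z^{-k}f)^{[1]}=\sigma^kf^{[1]}\), Proposition~\ref{prop:Theta} gives the first column:
\[
 \VV\xi^{[1]}=\Ak(\xi\otimes e_0)\qquad(\xi\in V).
\]
Now apply \(\VV\) to \(\MM\xi^{[l]}=\xi^{[l+1]}+(\Xhat_l\xi)^{[1]}\), where
\(\xi^{[m+1]}=0\). By \eqref{eq:LADQ},
\begin{equation}\label{eq:columns}
 \VV\xi^{[l+1]}=\Ak\bigl(\DD\Raise\,\VV\xi^{[l]}-\Xhat_l\xi\otimes e_0\bigr).
\end{equation}
For \(l=m\) the expression in parentheses vanishes. The operator \(\Raise\) changes only the
\(e_0\)-component, so
\begin{equation}\label{eq:last}
 \VV_{i,m}=0\quad(i\geq1),\qquad\DD\pile Q\,\VV_{0,m}=\Xhat_m.
\end{equation}
If \(m=1\), then \(\VV=\Ak=\beta_0Q^\dagger\), and \eqref{eq:last} gives
\(\MM=\beta_0\DD\pile QQ^\dagger\). This proves the theorem in rank one.

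Let \(m\geq2\). Then \(\VV_{i,1}=\delta_{i1}\). By \eqref{eq:A}, the \(e_0\)-component of the
expression in parentheses affects only row \(1\) of \eqref{eq:columns}. For \(1\leq l<m\), the
other rows read
\begin{align*}
 \VV_{0,l+1}&=\beta_0Q^\dagger\DD\,\VV_{m-1,l},\\
 \VV_{i+1,l+1}&=\DD\,\VV_{i,l}+\Rser_{m-1-i}(z/q_3^i)\,\DD\,\VV_{m-1,l}
 \qquad(1\leq i\leq m-2).
\end{align*}
Induction shows that, for \(l\leq m-1\), column \(l\) is supported in rows \(1,\dots,l\) and
\(\VV_{l,l}=\DD^{l-1}\). In particular \(\VV_{i+1,l+1}=\DD\VV_{i,l}\) for
\(1\leq i,l\leq m-2\). For \(l=m-1\), the two equations and \eqref{eq:last} give
\[
 \VV_{0,m}=\beta_0Q^\dagger\DD^{m-1},\qquad
 \VV_{i,m-1}=-\Rser_{m-1-i}(z/q_3^{i-1})\,\DD^{m-2}\quad(1\leq i\leq m-2).
\]
Each step up a diagonal multiplies an entry on the left by \(\DD^{-1}\). Hence
\(\VV_{i,l}=-\Rser_{l-i}(z/q_3^{i-1})\DD^{l-1}\) for \(1\leq i<l\leq m-1\). These are the
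entries of \eqref{eq:V}, and they have the stated triangular shape.
\end{proof}

\subsection{Raising and lowering series}

\begin{proof}[Proof of Theorem~\ref{thm:factorization}(iii)]
Proposition~\ref{prop:Theta} and \eqref{eq:sigma} give
\(P_{n,1}f=\tau\sigma^{n-1}f^{[1]}=J_nf\). This is the formula for \(\Pser_1\).

Let \(\Gamma_+\) and \(\Gamma_-\) be the exponentials claimed for \(Q\) and \(Q^\dagger\). We
have \(J^{(m)}(z/q_3^{m-1})={:}\prod_\alpha\eta_\alpha(q_3^{\alpha-m}z){:}\). Adding the
exponents, and using
\[
 q_3^{(m-\beta)k}+(1-q_3^{-k})\sum_{\alpha<\beta}q_3^{(m-\alpha)k}=q_3^{(m-1)k}
\]
for the coefficient of \(\partial_{\beta,k}\), we obtain
\((-1)^{m+1}J^{(m)}(z/q_3^{m-1})=\beta_0\Gamma_+\Gamma_-\). Thus
\(\Xhat_m=\beta_0\DD\pile\Gamma_+\Gamma_-\DD^{m-1}\). Comparison with \eqref{eq:last} and
\eqref{eq:V} gives
\[
 (\pile Q)\,Q^\dagger=(\pile\Gamma_+)\,\Gamma_-\qquad\text{on }V.
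\]
On each side the two factors are block unitriangular, in opposite directions, with respect to
the powers of \(z\). Such a factorization is unique, so \(Q=\Gamma_+\) and
\(Q^\dagger=\Gamma_-\).

In particular \(P_{1,0}=P\) and
\(\vartheta(P)=(\Mq^{-1}-1)q_3^{m-1}\sum_\alpha\partial_{\alpha,1}\). By \eqref{eq:eta},
\([J_{-n},\vartheta(P)]=\epsilon q_3^{m-1}J_{-n-1}\). On the other hand, \eqref{eq:pieri} gives
\([\vartheta(J_n),\vartheta(P)]=\epsilon\,\vartheta(J_{n+1})\). The operator \(H\) is diagonal
in an orthogonal basis, so \(\vartheta(J_0)=J_0\). Induction gives
\(\vartheta(J_n)=q_3^{(m-1)n}J_{-n}\), which is the formula for \(\Pser_1^\vartheta\).

For the recursion, let \(H\) act on \(W_\bl\) by \(h_\bl\). Then \(H\) commutes with \(\GL\)
and \(\pulm\), while \(HS=S(H-\epsilon\GL)\) and \(H\pushp=\pushp(H-\epsilon\GL)\). With
\eqref{eq:iterated}, this gives
\begin{align*}
 [H,P_{n,j}]&=-\epsilon\sum_{k=0}^{n-1}\pushp S^{n-1-k}\GL S^k\GL^j\pulm
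 =-\epsilon\sum_{k=0}^{n-1}\Bigl(q_3^kP_{n,j+1}+\sum_{d=1}^kq_3^{k-d}P_{n-d,1}P_{d,j}\Bigr)\\
 &=-\kappa\Bigl((1-q_3^n)P_{n,j+1}+\sum_{d=1}^{n-1}(1-q_3^{n-d})P_{n-d,1}P_{d,j}\Bigr).
\end{align*}
This is the coefficient of \(z^n\) in the recursion.
\end{proof}

\section{Spectral formulas}\label{sec:spectral}

\subsection{The transfer determinant}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
In the model of Section~\ref{sec:fibre}, split \(W_\bl=U\oplus U'\), where \(U\) is spanned by
\(1,\dots,x^{m-1}\) and \(U'\) by the \(s_r\). The operator \(\GL\) preserves \(W_\bl\), and
\(\pi_0\) projects this space onto \(U=\Omega(\kket{\bl}\otimes\K^m)\) along \(U'\). So
\(\mathsf T_\bl(u)\) is defined, and \(I_m-\mathsf T_\bl(u)\) is the \(U\)-block of
\((1-u\GL^{-1})^{-1}\). Since \(x^{-1}s_r=(s_r-1)/c_{r^+}\), the \(U'\)-block of
\(1-u\GL^{-1}\) is diagonal with entries \(1-u/c_{r^+}\). Jacobi's identity for complementary
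minors gives
\[
 \det\bigl(I_m-\mathsf T_\bl(u)\bigr)
 =\frac{\prod_{r\in R(\bl)}(1-u/c_{r^+})}{\prod_{a\in A(\bl)}(1-u/c_a)}=Y_\bl(u)^{-1}.
\]
By Lemma~\ref{lem:moments}, the coefficient of the basis vector \(1\) in a function \(f\) is
\(\int f\). The \(00\) entry of \(I_m-\mathsf T_\bl(u)\) is therefore \(\int x/(x-u)\), which
is \(Y_\bl(u)^{-1}\) by \eqref{eq:partial}.
\end{proof}

\subsection{An example in rank two}

Take \(m=2\) and \(\bl=((1),\varnothing)\), so that
\(\kket{\bl}=(1-\Mt)(1-q_3v_2/v_1)\,p_1^{(1)}\). From \eqref{eq:eta},
\(J_{-1}\kket{\bl}=-\epsilon(1-q_3v_2/v_1)/(q_3v_1)\). The operator \(H_-(x)\) acts by
\[
 \kket{\bl}\longmapsto(h_\varnothing-\epsilon/v_1)\kket{\bl}+\epsilon z^{-1}J_{-1}\kket{\bl},
 \qquad z^{-1}\longmapsto(h_\varnothing-\epsilon x/q_3)\,z^{-1}.
\]
Solving one linear equation gives
\[
 \Phi_\bl(x)=\kket{\bl}+\frac{\epsilon\,(1-q_3v_2/v_1)}{q_3-v_1x}\,z^{-1}.
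\]
The only value that is not regular is \(x=q_3/v_1\). The addable corners have the contents
\(\Mt/v_1\), \(1/(\Mq v_1)\) and \(1/v_2\), and at each of them \(\Phi_\bl(x)\) is annihilated
by \(\pile\Miura(1/x)\). For instance,
\[
 \Phi_\bl(\Mt/v_1)=\kket{\bl}-\Mt^{-1}(1-\Mt)(1-q_3v_2/v_1)\,z^{-1}.
\]
After multiplication by \(\beta_0^{-1}=-v_1v_2\), this is the kernel vector obtained in the
rank-two example of \cite{M} by a recursion over removable corners.

\end{document}
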